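\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\ax}{\langle x\rangle}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Positivstellens\"atze over $C^*$-algebras]{Noncommutative
Positivstellens\"atze over $C^*$-algebras are equivalent to injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
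\keywords{free convexity, linear operator inequality, Positivstellensatz,
sum of squares, completely positive, injectivity, weak expectation property}
\subjclass[2020]{13J30, 46L07, 47A63 (Primary); 14P10, 46L06, 46L10 (Secondary)}

\begin{document}

\begin{abstract}
We determine the $C^*$-algebras $\cA$ over which the basic certificates of
positivity for noncommutative (nc) polynomials are valid, when both the
polynomial and the certificate have coefficients in matrices over $\cA$.
Helton's sum of squares theorem holds over $\cA$, in two variables or in any
larger number, if and only if Arveson's extension theorem holds for
$\cA$-valued maps on operator systems of matrices. In that case the convex
Positivstellensatz holds, with optimal degrees, for every monic linear matrix
inequality (LMI). The approximate Positivstellensatz for any one monic LMI in
at least two variables is equivalent to the weak expectation property. For all
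monic linear operator inequalities (LOIs) it is equivalent to approximate
injectivity, which is strictly stronger. Consequently the exact
Positivstellensatz holds over a von Neumann algebra precisely when the algebra
is injective, and over a separable $C^*$-algebra precisely when it is
finite-dimensional. Finally, we obtain an exact certificate over every von
Neumann algebra by evaluating in commutants instead of in matrices.
\end{abstract}

\maketitle

\section{Introduction}

This section introduces the objects of the paper together with the main
results. Hilbert spaces are complex, $C^*$-algebras are unital, $M_n$ is the
algebra of complex $n\times n$ matrices, and cp means completely positive.

\subsection{Context}

An nc polynomial that is positive semidefinite at all tuples of Hermitian
matrices is a sum of Hermitian squares \cite{Hel,McC}. The convex
Positivstellensatz of Helton, Klep and McCullough \cite{HKM} gives a weighted
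certificate, of optimal degree, on the solution set of a monic LMI. Zalar
\cite{Zal} replaced LMIs by LOIs and asked whether the polynomial may also have
operator coefficients. Jindal, Klep and McCullough \cite{JKM} proved that it
may, and \cite{JKV} treats rational functions.

In these theorems the coefficients of the certificate range over all bounded
operators. Often the coefficients of the polynomial lie in a smaller algebra:
they commute with a group action, depend continuously on parameters, or belong
to a tracial algebra. One then wants a certificate with the same structure. We
find the algebras for which there is one.

\subsection{Pencils, polynomials and certificates}

Let $x=(x_1,\dots,x_g)$ be noncommuting Hermitian variables. For a
$C^*$-algebra $\cA$ put $\cA\ax=\cA\otimes\CC\ax$, and let $\cA\ax_d$ be the
polynomials of degree at most $d$. The value of $F=\sum_wF_w\,w$ at a tuple $X$
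of Hermitian matrices is $F(X)=\sum_wF_w\otimes w(X)$. A Hermitian $F$ is
\textbf{positive} if all these values are positive semidefinite.

A \textbf{monic pencil} is an expression $L=I+\sum_{j=1}^gA_jx_j$ with
self-adjoint $A_j\in B(\cH)$. It is a \textbf{matrix pencil} if
$\dim\cH<\infty$. We write $D_L$ for the set of tuples $X$ of Hermitian
matrices with $L(X)\succeq0$. As in \cite{Zal} we use the extended pencil
\[
 \hat L=L\oplus1=\hat A_0+\sum_{j=1}^g\hat A_jx_j,\qquad
 \cS_L=\Span\{\hat A_0,\dots,\hat A_g\}\subseteq B(\cH\oplus\CC).
\]
The \textbf{truncated quadratic module} $\cQ_d(L,\cA)$ consists of the finite
sums of polynomials
\[
 Q^*\varphi(\hat L)Q,
\]
where $\varphi:\cS_L\to M_s(\cA)$ is cp and $Q$ is a column with entries in
$\cA\ax_d$. It contains the squares $R^*R$ with $\deg R\le d$, and its elements
are positive semidefinite on $D_L$. If all $A_j$ vanish, it is the cone of sums
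of such squares. If $\cA=B(\cK)$, the theorems of Arveson and Stinespring turn
its elements into certificates of the form used in \cite{Zal,JKM}.

We say that the \textbf{Positivstellensatz for $L$ holds over $\cA$} if, for
all $k$ and $d$, every Hermitian $F\in M_k(\cA)\ax_{2d+1}$ with
$F|_{D_L}\succeq0$ belongs to $\cQ_d(L,M_k(\cA))$. It \textbf{holds
approximately} if every such $F$ belongs to the closure of this cone, for
coefficientwise convergence in norm.

\subsection{Extension properties}

Let $\cS\subseteq\cT$ be finite-dimensional operator systems and let
$\psi:\cS\to\cA$ be cp. We call $\cA$
\begin{enumerate}
\item \textbf{finitely injective} if $\psi$ has a cp extension $\cT\to\cA$
whenever $\cT$ is a full matrix algebra;
\item \textbf{locally injective} if $\psi$ always has a cp extension
$\cT\to\cA$;
\item \textbf{approximately injective} \cite{EH} if $\psi$ is always a norm
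limit of restrictions of cp maps $\cT\to\cA$.
\end{enumerate}
The algebra $\cA$ has the \textbf{weak expectation property (WEP)} \cite{Lan}
if, in the universal representation $\cA\subseteq\cA^{**}\subseteq B(\cH_u)$,
some unital cp map $B(\cH_u)\to\cA^{**}$ fixes $\cA$ pointwise. All four
properties pass to $M_k(\cA)$. For the first three this follows from the
correspondence between cp maps $\cS\to M_k(\cA)$ and cp maps $M_k(\cS)\to\cA$.

\subsection{Exact certificates}

Our first main result says that the sum of squares theorem and the extension
theorem are the same property of the coefficient algebra.

\begin{theorem}[Exact Positivstellensatz]\label{exact}
The following are equivalent for a $C^*$-algebra $\cA$.
\begin{enumerate}
\item For every $k$, every positive polynomial in two variables over
$M_k(\cA)$ is a sum of Hermitian squares over $M_k(\cA)$.
\item The Positivstellensatz holds over $\cA$ for every monic matrix pencil in
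any number of variables.
\item $\cA$ is finitely injective.
\end{enumerate}
If $\cA$ is separable, they hold if and only if $\cA$ is finite-dimensional.
\end{theorem}

The main step is $(1)\Rightarrow(3)$. We encode an arbitrary extension problem,
with no loss of an $\varepsilon$, in an explicit polynomial of degree six in
four variables (Lemmas \ref{encode} and \ref{sextic}).

\subsection{Approximate certificates}

For approximate certificates a single pencil suffices as a test, and it does
not matter which one is chosen.

\begin{theorem}[Approximate Positivstellensatz]\label{approx}
Fix a monic matrix pencil $L$ in $g\ge2$ variables. The following are
equivalent.
\begin{enumerate}
\item $\cA$ has the WEP.
\item The Positivstellensatz for $L$ holds approximately over $\cA$.
\item For every $k$, every positive quadratic polynomial over $M_k(\cA)$ is a
limit of polynomials of bounded degree from $\bigcup_d\cQ_d(L,M_k(\cA))$.
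\end{enumerate}
The implications $(2)\Rightarrow(3)\Rightarrow(1)$ hold for every monic pencil
in $g\ge2$ variables.
\end{theorem}

\begin{corollary}\label{vn}
Fix any monic pencil $L$ in $g\ge2$ variables. The Positivstellensatz for $L$
holds over a von Neumann algebra $\cN$ if and only if $\cN$ is injective.
\end{corollary}

For example, a discrete group is amenable if and only if Helton's theorem holds
over its von Neumann algebra.

\subsection{Operator pencils}

Over $B(\cK)$, LMIs and LOIs have the same theory. Over general $C^*$-algebras
they do not.

\begin{theorem}[Positivstellensatz for LOIs]\label{loi}
The Positivstellensatz holds over $\cA$ for all monic pencils if and only if
$\cA$ is locally injective. It holds approximately for all monic pencils if and
only if $\cA$ is approximately injective.
\end{theorem}

Junge and Pisier \cite{JP}, using the equivalences in \cite{Kir}, showed that
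the WEP does not imply approximate injectivity. This gives the following.

\begin{corollary}
There is a $C^*$-algebra over which the Positivstellensatz holds approximately
for every monic LMI, but not for every monic LOI.
\end{corollary}

\subsection{Arbitrary von Neumann algebras}

By Corollary \ref{vn}, matrices are too small a test set over a non-injective
von Neumann algebra. The right test set is the following. If $\pi$ is a unital
representation of $\cA$ and $X$ is a tuple of self-adjoint operators in
$\pi(\cA)'$, put $F(\pi,X)=\sum_w\pi(F_w)w(X)$.

\begin{theorem}[Commutant Positivstellensatz]\label{commutant}
Let $\cN$ be a von Neumann algebra, $L$ a monic matrix pencil and
$F\in\cN\ax_{2d+1}$ Hermitian. The following are equivalent.
\begin{enumerate}
\item $F(\pi,X)\succeq0$ whenever $\pi$ is normal, $X_j\in\pi(\cN)'$ and
$L(X)\succeq0$.
\item $F=\sum_iR_i^*R_i+\sum_iQ_i^*LQ_i$ for finitely many polynomials $R_i$
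and columns $Q_i$ over $\cN$ of degree at most $d$.
\end{enumerate}
\end{theorem}

\subsection{Earlier work and scope}

The idea of obtaining a factorization by extending a cp map from a system of
Hankel or Toeplitz matrices is McCullough's \cite{McC}. We combine it with the
truncated GNS construction of \cite{HKM}. For $\cA=B(\cK)$ the existence of the
certificates is the theorem of \cite{JKM}.

Characterizations of the WEP by completions of strictly positive matrices and
by small operator systems are due to Farenick, Kavruk and Paulsen
\cite{FKP,Kav}. They are the closest precedent for Theorem \ref{approx}, whose
deep input is the work of Kirchberg \cite{Kir} and Pisier \cite{Pis}. Arguments
of that kind need strict positivity and do not give Theorems \ref{exact} and
\ref{loi}.

The results settle how the convex theory depends on the coefficient algebra.
They fall short of the larger aim described in \cite{Zal}, a certificate on an
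arbitrary free semialgebraic set: no nonconvex set is treated here.

\subsection{Reader's guide}

Section \ref{sec-ext} identifies certificates with cp extensions and proves all
the sufficiency statements. The converses for Theorems \ref{exact},
\ref{approx} and \ref{loi} are in Sections \ref{sec-exact}, \ref{sec-wep} and
\ref{sec-loi}. Theorem \ref{commutant} is proved in Section \ref{sec-comm}.

\section{Certificates as completely positive extensions}\label{sec-ext}

In this section we attach a cp map to a polynomial that is positive
semidefinite on $D_L$ (Proposition \ref{tau}). Its cp extensions are the
certificates. We use \cite{Pau} for the basic facts on cp maps.

\subsection{The moment system}

Fix $L$ and $d$. Index the matrix units $E_{uv}$ of $M_N$ by the words $u,v$ of
length at most $d$, and put $\cT_d=M_N\otimes\cS_L$. For a linear functional
$y$ on $\CC\ax_{2d+1}$ define
\[
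 H(y)=\sum_{u,v}E_{uv}\otimes
 \Big(y(u^*v)\hat A_0+\sum_{j=1}^gy(u^*x_jv)\hat A_j\Big)\in\cT_d .
\]
Let $\cM_d$ be the range of $H$. It is a self-adjoint subspace. For a linear
map $\Phi:\cT_d\to\cA$ define
\begin{equation}\label{FPhi}
 F_\Phi=\sum_{u,v}\Big(\Phi(E_{uv}\otimes\hat A_0)\,u^*v
 +\sum_{j=1}^g\Phi(E_{uv}\otimes\hat A_j)\,u^*x_jv\Big).
\end{equation}
Writing $y(F)=\sum_wy(w)F_w$, we have
\begin{equation}\label{pairing}
 y(F_\Phi)=\Phi(H(y)).
\end{equation}

\begin{lemma}\label{module}
We have $\cQ_d(L,\cA)=\{F_\Phi:\Phi\text{ is cp}\}$. Moreover,
$H(y_0)\succeq\delta I$ for some Hermitian functional $y_0$ and some
$\delta>0$. Hence every cp map $\Phi$ satisfies
\begin{equation}\label{bound}
 \|\Phi\|\le\delta^{-1}\|y_0(F_\Phi)\|.
\end{equation}
\end{lemma}

\begin{proof}
If $Q=\sum_uQ_uu$ and $\varphi$ is cp, then
$\Phi(E_{uv}\otimes T)=Q_u^*\varphi(T)Q_v$ is cp and
$F_\Phi=Q^*\varphi(\hat L)Q$. Conversely, if $\Phi$ is cp, then so is
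$\varphi(T)=[\Phi(E_{uv}\otimes T)]_{u,v}$, and $F_\Phi=Q^*\varphi(\hat L)Q$
for the column $Q$ of all words of length at most $d$.

No nonzero polynomial vanishes at all Hermitian tuples. Taking a direct sum, we
find a tuple $X^0$ at which the words of length at most $d$ are linearly
independent. After scaling, $L(X^0)\succeq\frac12I$. Put $y_0(p)=\tr p(X^0)$.
For $h=(h_u)_u$ with $h_u\in\cH\oplus\CC$, let
$\zeta=\sum_uh_u\otimes u(X^0)$. With the Hilbert--Schmidt norm on the second
factor,
\[
 \langle H(y_0)h,h\rangle=\langle\hat L(X^0)\zeta,\zeta\rangle
 \ge\tfrac12\|\zeta\|^2\ge\delta\|h\|^2 .
\]
Now \eqref{bound} follows from \eqref{pairing} and $\|\Phi\|=\|\Phi(I)\|$.
\end{proof}

\begin{proposition}\label{tau}
Let $F\in\cA\ax_{2d+1}$ be Hermitian with $F|_{D_L}\succeq0$. Then
\[
 \tau_F:\cM_d\to\cA,\qquad H(y)\mapsto y(F),
\]
is well defined and cp.
\end{proposition}

\begin{proof}
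Call a $k\times k$ matrix of functionals $(y_{ab})$ Hermitian if
$y_{ab}(p^*)=\overline{y_{ba}(p)}$.

\medskip
\noindent\textbf{Claim.} If $(y_{ab})$ is Hermitian and $[H(y_{ab})]$ is
positive and invertible, then $[y_{ab}(F)]\succeq0$.
\medskip

Compressing to the summand $\CC$ of $\cH\oplus\CC$ shows that
\[
 \langle e_b\otimes v,e_a\otimes u\rangle=y_{ab}(u^*v)
\]
is an inner product on $\CC^k\otimes\CC\ax_d$. Define Hermitian operators $X_j$
on this space by
\[
 \langle X_j(e_b\otimes v),e_a\otimes u\rangle=y_{ab}(u^*x_jv).
\]
Positivity on the summand $\cH$ says that $L(X)\succeq0$. If $v$ has length
less than $d$, then $X_j(e_b\otimes v)=e_b\otimes x_jv$. Therefore
$y_{ab}(w)=\langle w(X)(e_b\otimes1),e_a\otimes1\rangle$ for all words of
length at most $2d+1$. So $[y_{ab}(F)]=(1\otimes V)^*F(X)(1\otimes V)$, where
$Ve_b=e_b\otimes1$. This proves the claim.

Suppose $H(y)=0$. To show that $y(F)=0$ we may assume that $y$ is Hermitian.
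The claim gives $y_0(F)+ty(F)\succeq0$ for all real $t$, so $y(F)=0$. Thus
$\tau_F$ is well defined.

A positive element of $M_k(\cM_d)$ equals $[H(y_{ab})]$ for some Hermitian
$(y_{ab})$. Apply the claim to $y_{ab}+\varepsilon\delta_{ab}y_0$ and let
$\varepsilon\to0$.
\end{proof}

\subsection{Existence of certificates}

\begin{corollary}\label{sufficient}
Let $L$ be a monic pencil.
\begin{enumerate}
\item The Positivstellensatz for $L$ holds over every locally injective
algebra. It holds approximately over every approximately injective algebra.
\item If $L$ is a matrix pencil, it holds over every finitely injective
algebra. It holds approximately over every algebra with the WEP.
\end{enumerate}
\end{corollary}

\begin{proof}
The hypotheses pass to $M_k(\cA)$, so we may take $k=1$. By \eqref{pairing}, a
cp extension $\Phi:\cT_d\to\cA$ of $\tau_F$ satisfies $F_\Phi=F$. Likewise, if
$\Phi_n|_{\cM_d}\to\tau_F$, then $F_{\Phi_n}\to F$. Conjugation by
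$H(y_0)^{-1/2}$ turns $\cM_d\subseteq\cT_d$ into an inclusion of
finite-dimensional operator systems. They consist of matrices if $L$ is a
matrix pencil. This proves everything except the statement about the WEP.

Let $\cA$ have the WEP and let $\psi:\cS\to\cA$ be cp, where $\cS\subseteq M_m$.
Extend $\psi$ to a cp map $M_m\to B(\cH_u)$ and compose with a weak
expectation. The Choi matrix of the resulting map is positive in
$M_m(\cA^{**})$, so it is a weak$^*$ limit of positive elements of $M_m(\cA)$.
The corresponding cp maps $M_m\to\cA$ converge weakly to $\psi$ on $\cS$. Since
$\cS$ is finite-dimensional, suitable convex combinations converge on $\cS$ in
norm.
\end{proof}

\section{Sums of squares force finite injectivity}\label{sec-exact}

In this section we prove Theorem \ref{exact}. We first bring an extension
problem into a normal form with three Hermitian unknowns. We then show that the
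normal form is the Gram problem of a polynomial.

\subsection{A normal form for extension problems}

For $l=1,2,3$ let $U_l,V_l$ be scalar $r_l\times k$ matrices, with $U_l$ of full
row rank. For Hermitian $Z_l\in M_{r_l}(\cB)$, where $\cB$ is any
$C^*$-algebra, put
\[
 \rho(Z)=\sum_{l=1}^3i\,(V_l^*Z_lU_l-U_l^*Z_lV_l).
\]
Each summand has the shape familiar from the Kalman--Yakubovich--Popov lemma.

\begin{lemma}\label{encode}
Let $\cS\subsetneq M_m$ be an operator system and let $\psi:\cS\to\cA$ be cp.
There are $U_l,V_l$ as above and a Hermitian $C\in M_k(\cA)$ with the following
property. For every $C^*$-algebra $\cB\supseteq\cA$, the map $\psi$ has a cp
extension $M_m\to\cB$ if and only if
\begin{equation}\label{normal}
 C+\rho(Z)\succeq0
\end{equation}
has a solution $Z$ over $\cB$.
\end{lemma}

\begin{proof}
Use the pairing $\langle Y,G\rangle=\sum_{a,b}Y_{ab}G_{ab}$. Choose a Hermitian
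$C_0\in M_m(\cA)$ with $\psi(Y)=\langle Y,C_0\rangle$ on $\cS$. Choose also a
Hermitian basis $J_1,\dots,J_s$ of the annihilator of $\cS$ in $M_m$. By Choi's
criterion, $\psi$ has a cp extension into $\cB$ if and only if
\begin{equation}\label{choi}
 C_0+\sum_{t=1}^sJ_t\otimes b_t\succeq0
\end{equation}
for some Hermitian $b_t\in\cB$.

Put $p=ms$, $\CC^k=\CC^m\otimes\CC^p$ and $C=\frac1pC_0\otimes I_p$. Let
$\Tr_p:M_k\to M_m$ be the partial trace. Choose Hermitian $T_1,T_2$ generating
$M_p$, and set $U_l=I_k$ and $V_l=I_m\otimes T_l$ for $l=1,2$. Let $f_{a,t}$ be
the standard basis of $\CC^p$ and let $\zeta_t=\sum_ae_a\otimes f_{a,t}$. Let
$U_3$ have the rows $\zeta_t^*$, and let $V_3$ have the rows
$i\zeta_t^*(J_t\otimes I_p)$.

Consider $\rho$ on scalar matrices. Its first two summands are the commutators
$i[I_m\otimes T_l,Z_l]$. A Hermitian matrix is orthogonal to all of them if and
only if it lies in $M_m\otimes I_p$. So together they range over the Hermitian
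part of $\ker\Tr_p$. The third summand is
\[
 \sum_{t,t'}(Z_3)_{tt'}\big((J_t\otimes I_p)\zeta_t\zeta_{t'}^*
 +\zeta_t\zeta_{t'}^*(J_{t'}\otimes I_p)\big).
\]
Since $\Tr_p(\zeta_t\zeta_{t'}^*)=\delta_{tt'}I_m$, its partial trace is
$2\sum_t(Z_3)_{tt}J_t$. Hence the range of $\rho$ consists of all Hermitian
matrices whose partial trace lies in $\Span\{J_t\}$. The same holds after
tensoring with the Hermitian part of $\cB$.

Applying $\Tr_p$ to \eqref{normal} now gives \eqref{choi}. Tensoring
\eqref{choi} with $\frac1pI_p$ gives \eqref{normal}.
\end{proof}

\subsection{The polynomial}

In four variables $x_1,x_2,x_3,z$, and for a real number $c$, define
\[
 D_l=U_l\,zx_lz-V_l\,z^2,\qquad
 F=\sum_{l=1}^3D_l^*D_l+Cz^2+cI_k .
\]
The coefficients of $F$ lie in $M_k(\cA)$.

\begin{lemma}\label{sextic}
\leavevmode
\begin{enumerate}
\item If \eqref{normal} has a solution over some $\cB\supseteq\cA$, then $F$ is
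positive for large $c$.
\item If $F$ is a sum of Hermitian squares over $M_k(\cA)$, then \eqref{normal}
has a solution over $\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In $(D_l+iZ_lU_l)^*(D_l+iZ_lU_l)$ the two terms with the word $zx_lz$
cancel. This gives
\[
 F=\sum_l(D_l+iZ_lU_l)^*(D_l+iZ_lU_l)+(C+\rho(Z))z^2
 +\Big(cI_k-\sum_lU_l^*Z_l^2U_l\Big).
\]
All terms are positive if $Z$ solves \eqref{normal} and $c$ is large.

(2) Write $F=R^*R$, where $R=\sum_wR_ww$ has rectangular coefficients over
$\cA$. If $w$ and $w'$ have length $\deg R$, then $R_w^*R_{w'}$ is the
coefficient of $w^*w'$ in $F$. Hence $\deg R=3$, the only words of length three
in $R$ are the words $zx_lz$, and
\[
 R_{zx_lz}^*R_{zx_{l'}z}=\delta_{ll'}U_l^*U_l .
\]
Let $U_l^+$ be a right inverse of $U_l$, and put $P_l=R_{zx_lz}U_l^+$. Then
$R_{zx_lz}=P_lU_l$ and $P_l^*P_{l'}=\delta_{ll'}I$. So $G=R-\sum_lP_lD_l$ has
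degree at most two. Put $G^l=P_l^*G$. The equation $F=R^*R$ becomes
\begin{equation}\label{compare}
 Cz^2+cI_k=G^*G+\sum_l\big(D_l^*G^l+(G^l)^*D_l\big),
\end{equation}
where $D_l^*=U_l^*zx_lz-V_l^*z^2$.

\medskip
\noindent\textbf{Claim.} $G$ has degree at most one.
\medskip

The coefficient of $zx_lzzz$ on the right of \eqref{compare} is
$U_l^*G^l_{zz}$. Hence $G^l_{zz}=0$. The words of length four in $D_l^*G^l$ are
therefore of the form $zx_lzt$ with $t$ a letter, or $zzv$ with $v\ne zz$. None
of these is a palindrome, and neither are their adjoints. So for a word $w$ of
length two, the coefficient of $w^*w$ in \eqref{compare} gives $G_w^*G_w=0$.
This proves the claim.

\medskip
Let $B_l$ be the constant term of $G^l$. The coefficient of $zx_lz$ in
\eqref{compare} gives $U_l^*B_l+B_l^*U_l=0$. Multiplying by $(U_l^+)^*$ on the
left shows that $B_l=W_lU_l$ for a matrix $W_l$ over $\cA$. Substituting this
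back gives $W_l+W_l^*=0$. Thus $B_l=iZ_lU_l$ with $Z_l$ Hermitian. Finally, the
coefficient of $z^2$ gives
\[
 C=G_z^*G_z-\sum_l(V_l^*B_l+B_l^*V_l)=G_z^*G_z-\rho(Z).
\]
Hence $C+\rho(Z)\succeq0$.
\end{proof}

\subsection{Separable algebras}

The next lemma derives Pedersen's $SAW^*$ condition \cite{Ped} from quadratic
polynomials in one variable.

\begin{lemma}\label{separable}
Suppose that every positive quadratic polynomial in one variable over
$M_2(\cA)$ is a sum of Hermitian squares over $M_2(\cA)$. If $\cA$ is
infinite-dimensional, then it is not separable.
\end{lemma}

\begin{proof}
Let $h,h'\in\cA$ be positive with $hh'=0$. Put
\[
 F=\begin{bmatrix}x^2+1&(x-i)h+(x+i)h'\\
 (x+i)h+(x-i)h'&(h+h')^2\end{bmatrix}.
\]
There is a self-adjoint unitary $\sigma\in\cA^{**}$ with $\sigma h=h$ and
$\sigma h'=-h'$. Then $F=v^*v$ for the row $v=(x+i\sigma,\ h+h')$. So $F$ is
positive.

Write $F=R^*R$ over $\cA$. Comparing degrees gives $R=(ax+b,\ e)$ for columns
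$a,b,e$ over $\cA$, with
\[
 a^*a=1,\quad a^*e=h+h',\quad e^*e=(h+h')^2,\quad b^*e=-i(h-h').
\]
The first three equations force $e=a(h+h')$. So $s=ib^*a\in\cA$ satisfies
$s(h+h')=h-h'$. Hence $sh=h$ and $sh'=-h'$.

An infinite-dimensional $C^*$-algebra contains pairwise orthogonal positive
elements $h_1,h_2,\dots$ of norm one. For $I\subseteq\mathbb N$ apply the above
to $h=\sum_{n\in I}2^{-n}h_n$ and $h'=\sum_{n\notin I}2^{-n}h_n$. The resulting
element $s_I$ satisfies $s_Ih_n=h_n$ for $n\in I$ and $s_Ih_n=-h_n$ otherwise.
So $\|s_I-s_{I'}\|\ge2$ whenever $I\ne I'$.
\end{proof}

\subsection{Proof of Theorem \ref{exact}}

The implication $(3)\Rightarrow(2)$ is Corollary \ref{sufficient}. For
$(2)\Rightarrow(1)$ take all $A_j=0$.

Assume (1). We first show that it also holds in four variables
$t_1,\dots,t_4$. Consider the Hermitian matrices
\[
 X=\diag(t_1,\dots,t_4)+\sum_{a\ne b}E_{ab},\qquad Y=\diag(1,2,3,4).
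\]
Choose real polynomials $f_a$ with $f_a(Y)=E_{aa}$. In two variables $x,y$ put
\[
 p_1=f_1(y)xf_1(y),\qquad p_a=f_1(y)xf_a(y)xf_a(y)xf_1(y)\quad(a=2,3,4).
\]
These polynomials are Hermitian, and $p_a(X,Y)=t_aE_{11}$. If
$F(t_1,\dots,t_4)$ is positive, then so is $F(p_1,\dots,p_4)$, which is
therefore a sum of squares. Substitute $(X,Y)$ for $(x,y)$ and take the $(1,1)$
entry. This shows that $F$ is a sum of squares.

Now let $\cS\subsetneq M_m$, let $\psi:\cS\to\cA$ be cp, and represent $\cA$
faithfully on $\cK$. By Arveson's theorem $\psi$ has a cp extension into
$B(\cK)$. By Lemma \ref{encode}, \eqref{normal} has a solution over $B(\cK)$.
So for large $c$ the polynomial of Lemma \ref{sextic} is positive, and hence a
sum of squares over $M_k(\cA)$. Therefore \eqref{normal} has a solution over
$\cA$, and $\psi$ has a cp extension into $\cA$. This is (3).

Finite-dimensional $C^*$-algebras are injective. The last assertion thus
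follows from Lemma \ref{separable}. \qed

\section{Approximate certificates and weak expectations}\label{sec-wep}

In this section we prove Theorem \ref{approx} and Corollary \ref{vn}. A
certificate remains valid when the variables merely commute with the
coefficients. A Cayley transform turns this into a statement about tensor
norms.

\subsection{Two preliminary results}

Let $u_1,u_2$ be the canonical generators of the full group $C^*$-algebra
$C^*(\mathbb F_2)$.

\begin{theorem}[Kirchberg, Pisier]\label{KP}
Suppose that
\[
 \|\pi(a_0)+\pi(a_1)U_1+\pi(a_2)U_2\|
 \le\|a_0\otimes1+a_1\otimes u_1+a_2\otimes u_2\|_{\min}
\]
for all $k$, all $a_j\in M_k(\cA)$, all representations $\pi$ of $M_k(\cA)$ and
all unitaries $U_1,U_2$ commuting with the range of $\pi$. Then $\cA$ has the
WEP.
\end{theorem}

Indeed, by \cite[Theorem 1]{Pis} the hypothesis implies that the minimal and
maximal norms on $\cA\otimes C^*(\mathbb F_2)$ agree. By \cite{Kir} this is
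equivalent to the WEP.

\begin{lemma}\label{small}
Let $r>0$ satisfy $r\sum_j\|A_j\|\le1$. If $F\in\cQ_d(L,\cA)$ and the
self-adjoint operators $X_j\in\pi(\cA)'$ have norm at most $r$, then
$F(\pi,X)\succeq0$.
\end{lemma}

\begin{proof}
It suffices to treat $\varphi(\hat L)=\Lambda_0+\sum_j\Lambda_jx_j$. We omit
$\pi$ from the notation. With $\alpha_j=\|A_j\|$ we have
$\alpha_j\Lambda_0\pm\Lambda_j\succeq0$. Products of commuting positive
operators are positive, so
\[
 2(r\alpha_j\Lambda_0+\Lambda_jX_j)
 =(\alpha_j\Lambda_0+\Lambda_j)(r+X_j)+(\alpha_j\Lambda_0-\Lambda_j)(r-X_j)
 \succeq0 .
\]
Sum over $j$ and use $\Lambda_0\succeq0$.
\end{proof}

\subsection{Proof of Theorem \ref{approx}}

The implication $(1)\Rightarrow(2)$ is Corollary \ref{sufficient}, and
$(2)\Rightarrow(3)$ is trivial. Assume (3) for an arbitrary monic pencil.

Let $b_0=b_0^*,b_1,b_2\in M_k(\cA)$. For unitaries $U=(U_1,U_2)$ commuting with
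these coefficients, write
\[
 P(U)=b_0+\sum_{j=1}^2(b_jU_j+b_j^*U_j^*).
\]

\noindent\textbf{Claim.} Suppose that $P(u_1,u_2)\succeq\varepsilon>0$ in
$M_k(\cA)\otimes_{\min}C^*(\mathbb F_2)$. Then $P(U)\succeq0$ in every
representation of $M_k(\cA)$, for all unitaries $U_1,U_2$ in its commutant.
\medskip

Let $e_0,e_1,e_2$ be the standard rows of length three, and let $c>0$. Put
$N_j=(x_j+ic)e_j-e_0$ and $\kappa=(\|b_1\|^2+\|b_2\|^2)/\varepsilon$. Define a
quadratic polynomial over $M_{3k}(\cA)$ by
\[
 F_c=e_0^*b_0e_0+\sum_{j=1}^2\Big(e_0^*b_j(x_j-ic)e_j+e_j^*(x_j+ic)b_j^*e_0
 +\kappa N_j^*N_j\Big).
\]
Let $X_1,X_2$ be self-adjoint operators commuting with the coefficients, and
let $W_j=(X_j-ic)(X_j+ic)^{-1}$. For a vector $\xi=(\xi_0,\xi_1,\xi_2)$ put
$\eta_j=(X_j+ic)\xi_j-\xi_0$. Then
\begin{equation}\label{cayley}
 \langle F_c(X)\xi,\xi\rangle=\langle P(W)\xi_0,\xi_0\rangle
 +2\operatorname{Re}\sum_j\langle b_jW_j\eta_j,\xi_0\rangle
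 +\kappa\sum_j\|\eta_j\|^2 .
\end{equation}
For matrix evaluations $P(W)\succeq\varepsilon$, so \eqref{cayley} is
nonnegative by the Cauchy--Schwarz inequality. Thus $F_c$ is positive.

By (3) and Lemma \ref{small}, $F_c(\pi,X)\succeq0$ for all tuples $X$ in the
commutant with $\|X_j\|\le r$. Here $r$ does not depend on $c$. Given $\xi_0$,
choose $\xi_1,\xi_2$ with $\eta_1=\eta_2=0$. Then \eqref{cayley} gives
$P(W)\succeq0$.

As $c\to0$, the image of $[-r,r]$ under $t\mapsto(t-ic)/(t+ic)$ misses an arc
of the circle whose length tends to zero. By the Borel functional calculus,
every unitary in the commutant is therefore a norm limit of such operators
$W_j$. This proves the claim.

\medskip
Let $a=a_0\otimes1+a_1\otimes u_1+a_2\otimes u_2$ and $t>\|a\|_{\min}$. The
claim applied to $\left[\begin{smallmatrix}t&a\\a^*&t\end{smallmatrix}\right]$
gives the hypothesis of Theorem \ref{KP}. Hence $\cA$ has the WEP. \qed

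\begin{proof}[Proof of Corollary \ref{vn}]
An injective algebra is locally injective, so Corollary \ref{sufficient}
applies. Conversely, Theorem \ref{approx} gives a weak expectation
$B(\cH_u)\to\cN^{**}$. Composing it with the canonical normal homomorphism
$\cN^{**}\to\cN$ gives a cp projection onto $\cN$. So $\cN$ is injective.
\end{proof}

\section{Operator pencils and approximate injectivity}\label{sec-loi}

In this section we prove Theorem \ref{loi}. We place the identity among the
linear coefficients of the pencil. Then the low degree of a polynomial forces
part of any certificate to vanish, and an extension can be read off from the
rest.

\begin{proof}[Proof of Theorem \ref{loi}]
Sufficiency is Corollary \ref{sufficient}. For necessity, let
$\cS\subseteq\cT\subseteq B(\cH)$ be finite-dimensional operator systems and let
$\psi:\cS\to\cA\subseteq B(\cK)$ be cp. Choose a Hermitian basis
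$A_1=I,A_2,\dots,A_g$ of $\cT$ whose first $s$ elements span $\cS$. Put
$L=I+\sum_jA_jx_j$.

By Arveson's theorem $\psi$ has a cp extension $\Psi:\cT\to B(\cK)$. Let
$B_j=\Psi(A_j)$, so that $B_j\in\cA$ for $j\le s$. The polynomial
\[
 F=B_1+\sum_{j\le s}B_jx_j+\sum_{j>s}\big(x_j^2+\|B_j\|^2\big)
\]
has coefficients in $\cA$. It is positive semidefinite on $D_L$, because
\[
 F=\Psi(L)+\sum_{j>s}\Big((x_j-\tfrac12B_j)^2+\|B_j\|^2-\tfrac14B_j^2\Big).
\]

By hypothesis and Lemma \ref{module}, there are cp maps $\Phi_n:\cT_1\to\cA$
with $F_{\Phi_n}\to F$. In the exact case we take a constant sequence. The
sequence is bounded by \eqref{bound}. Write $0$ for the index of the empty word
and $j$ for the index of $x_j$. The maps
\[
 \psi_n:\cT\to\cA,\qquad \psi_n(T)=\Phi_n(E_{00}\otimes(T\oplus0)),
\]
are cp. It remains to show that $\psi_n(A_j)\to B_j$ for each $j\le s$.

We compare coefficients in \eqref{FPhi}. The word $x_jx_1x_j$ gives
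$\Phi_n(E_{jj}\otimes\hat A_1)\to0$. Since $\hat A_1=I\oplus0$, we have
\[
 \begin{bmatrix}\|A_j\|E_{00}\otimes\hat A_1&E_{0j}\otimes\hat A_j\\
 E_{j0}\otimes\hat A_j&\|A_j\|E_{jj}\otimes\hat A_1\end{bmatrix}\succeq0 .
\]
Applying $\Phi_n$ yields $\Phi_n(E_{0j}\otimes\hat A_j)\to0$. The word $x_j^2$
gives
\[
 \Phi_n(E_{jj}\otimes\hat A_0)+\Phi_n((E_{0j}+E_{j0})\otimes\hat A_j)\to0 ,
\]
so $\Phi_n(E_{jj}\otimes\hat A_0)\to0$. The same $2\times2$ argument, with
$\hat A_0$ in all four entries, yields $\Phi_n(E_{0j}\otimes\hat A_0)\to0$.
Finally, the word $x_j$ gives
\[
 \psi_n(A_j)+\Phi_n((E_{0j}+E_{j0})\otimes\hat A_0)\to B_j .
\]
Hence $\psi_n|_{\cS}\to\psi$. In the exact case $\psi_1$ is an extension of
$\psi$.
\end{proof}

\section{A Positivstellensatz over every von Neumann algebra}\label{sec-comm}

In this section we prove Theorem \ref{commutant} by running the separation
argument of \cite{HKM} with normal functionals.

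\begin{proof}[Proof of Theorem \ref{commutant}]
The implication $(2)\Rightarrow(1)$ is clear. Let $m$ be the size of $L$, and
let $\mathcal C$ be the cone of polynomials described in (2).

\medskip
\noindent\textbf{Claim.} $\mathcal C$ is weak$^*$ closed in $\cN\ax_{2d+1}$.
\medskip

Taking square roots of Choi matrices shows that $\mathcal C$ consists of the
polynomials $F_\Phi$ with $\Phi:M_N\otimes(M_m\oplus\CC)\to\cN$ cp. Such maps
also satisfy \eqref{bound}, and $\Phi\mapsto F_\Phi$ is weak$^*$ continuous. So
$\mathcal C$ meets every closed ball in a weak$^*$ compact set. The claim
follows from the Krein--\v Smulian theorem.

\medskip
Suppose $F\notin\mathcal C$. Then some normal Hermitian functional $\lambda$ on
$\cN\ax_{2d+1}$ is nonnegative on $\mathcal C$ and negative at $F$. Each of the
finitely many functionals $a\mapsto\lambda(aw)$ is a linear combination of
positive normal functionals. Hence there is a positive normal functional
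$\omega$ on $\cN$ with
\begin{equation}\label{dominate}
 |\lambda(a^*bw)|\le\omega(a^*a)^{1/2}\omega(b^*b)^{1/2}
\end{equation}
for all $a,b\in\cN$ and all $w$.

Put $\mu=\lambda+\varepsilon\,\omega\otimes y_0$, where $\varepsilon>0$ is so
small that $\mu(F)<0$. Then $\mu$ is nonnegative on $\mathcal C$. For
$p=\sum_up_uu\in\cN\ax_d$, Lemma \ref{module} gives
\begin{equation}\label{lower}
 \mu(p^*p)\ge\varepsilon\delta\sum_u\omega(p_u^*p_u).
\end{equation}

Let $\cK$ be the Hilbert space obtained from $\cN\ax_d$ and the form
$\langle p,q\rangle=\mu(q^*p)$. Left multiplication defines a normal
representation $\pi$ of $\cN$ on $\cK$. By \eqref{dominate} and \eqref{lower},
the forms $\mu(q^*x_jp)$ are bounded. They define self-adjoint operators
$X_j\in\pi(\cN)'$.

Since $\mu(Q^*LQ)\ge0$ for every column $Q$ of degree at most $d$, we have
$L(X)\succeq0$. Also $X_jp=x_jp$ whenever $\deg p<d$. Therefore
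\[
 \langle F(\pi,X)1,1\rangle=\mu(F)<0 ,
\]
which contradicts (1).
\end{proof}

\begin{thebibliography}{HKM}

\bibitem[EH]{EH} E.~G. Effros, U. Haagerup, \emph{Lifting problems and local
reflexivity for $C^*$-algebras}, Duke Math. J. 52 (1985), 103--128.

\bibitem[FKP]{FKP} D. Farenick, A.~S. Kavruk, V.~I. Paulsen,
\emph{$C^*$-algebras with the weak expectation property and a multivariable
analogue of Ando's theorem on the numerical radius}, J. Operator Theory 70
(2013), 573--590.

\bibitem[Hel]{Hel} J.~W. Helton, \emph{``Positive'' noncommutative polynomials
are sums of squares}, Ann. of Math. 156 (2002), 675--694.

\bibitem[HKM]{HKM} J.~W. Helton, I. Klep, S. McCullough, \emph{The convex
Positivstellensatz in a free algebra}, Adv. Math. 231 (2012), 516--534.

\bibitem[JKM]{JKM} A. Jindal, I. Klep, S. McCullough, \emph{Operator-valued
Positivstellens\"atze on matrix convex sets and free products of finite abelian
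groups}, arXiv:2604.27062.

\bibitem[JKV]{JKV} A. Jindal, I. Klep, J. Vol\v ci\v c, \emph{Noncommutative
rational Positivstellens\"atze with operator coefficients}, arXiv:2611.17493.

\bibitem[JP]{JP} M. Junge, G. Pisier, \emph{Bilinear forms on exact operator
spaces and $B(H)\otimes B(H)$}, Geom. Funct. Anal. 5 (1995), 329--363.

\bibitem[Kav]{Kav} A.~S. Kavruk, \emph{The weak expectation property and Riesz
interpolation}, arXiv:1201.5414.

\bibitem[Kir]{Kir} E. Kirchberg, \emph{On non-semisplit extensions, tensor
products and exactness of group $C^*$-algebras}, Invent. Math. 112 (1993),
449--489.

\bibitem[Lan]{Lan} C. Lance, \emph{On nuclear $C^*$-algebras}, J. Funct. Anal.
12 (1973), 157--176.

\bibitem[McC]{McC} S. McCullough, \emph{Factorization of operator-valued
polynomials in several non-commuting variables}, Linear Algebra Appl. 326
(2001), 193--203.

\bibitem[Pau]{Pau} V. Paulsen, \emph{Completely Bounded Maps and Operator
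Algebras}, Cambridge Univ. Press, 2002.

\bibitem[Ped]{Ped} G.~K. Pedersen, \emph{$SAW^*$-algebras and corona
$C^*$-algebras, contributions to non-commutative topology}, J. Operator Theory
15 (1986), 15--32.

\bibitem[Pis]{Pis} G. Pisier, \emph{A simple proof of a theorem of Kirchberg
and related results on $C^*$-norms}, J. Operator Theory 35 (1996), 317--335.

\bibitem[Zal]{Zal} A. Zalar, \emph{Operator Positivstellens\"atze for
noncommutative polynomials positive on matrix convex sets}, J. Math. Anal.
Appl. 445 (2017), 32--80.

\end{thebibliography}

\end{document}
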